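\documentclass[a4paper,reqno]{amsart}

\usepackage{amsmath,amsfonts,amsthm,amssymb,enumerate,hyperref}

\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\newcommand{\cus}{\mathrm{Cu}^{\sim}}
\newcommand{\cs}{\mathrm{C}^*}
\newcommand{\js}{\mathcal{Z}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\du}{d_{\mathcal{U}}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{thm}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Unitary orbits and a space-filling curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Jacelon's formula for the distance between unitary orbits of embeddings of $1$-Lipschitz limits of prime dimension drop algebras or Razak blocks: it equals the $\infty$-Wasserstein distance between the induced traces. The coordinates of a Peano curve define two close endomorphisms of a block. We show that any two tracially close embeddings are, approximately and up to unitary conjugation, the composites of these endomorphisms with one common $^*$-homomorphism.
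\end{abstract}

\maketitle

\section{Introduction}

This article concerns the Weyl problem of computing distances between unitary orbits from spectral data. For self-adjoint elements with connected spectrum in simple $\js$-stable $\cs$-algebras, the problem was treated by Jacelon, Strung and Toms \cite{JST}. Jacelon, Strung and Vignati \cite{JSV} then reached other commutative domains by means of optimal transport, and Jacelon \cite{J} passed to noncommutative ones. Our purpose is to give a simpler proof of the main theorem of \cite{J}. The statement below covers both the form given in the introduction of that paper and its Theorems 4.10 and 4.14.

\begin{thm}\label{main}
Let $A$ be the limit of a $1$-Lipschitz system of prime dimension drop algebras or of Razak blocks, with nondegenerate connecting maps. Let $B$ be an infinite-dimensional, algebraically simple, separable, exact $\cs$-algebra that is either $\js$-stable, or pure and of stable rank one. If $\varphi,\psi\colon A\to B$ are nondegenerate $^*$-monomorphisms, then
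\[
\du(\varphi,\psi)=d_W(\varphi,\psi)=W_\infty(\varphi,\psi).
\]
\end{thm}

The unitary, Cuntz and Wasserstein distances that appear here are recalled in Definition~\ref{def:distances}. The substance of the theorem is the inequality $\du\le W_\infty$ for a single block $A\subseteq C([0,1],M_N)$.

To prove it, we fix $r>W_\infty(\varphi,\psi)$ and take a curve from $(0,0)$ to $(1,1)$ that fills the strip $\{(s,t)\in[0,1]^2 : |s-t|\le r\}$. Its two coordinates fix the endpoints of the interval, so they induce endomorphisms $\alpha_1,\alpha_2$ of $A$. These differ by at most $r$ on $1$-Lipschitz elements. Every transport plan supported in the strip lifts along the curve to a measure on $[0,1]$, and so gives a trace on $A$ itself. Lazar's selection theorem allows us to choose such traces, up to a small error, continuously and affinely over the traces of $B$. They are then induced by a single $^*$-homomorphism $\theta\colon A\to B$. Up to unitary conjugation, $\theta\circ\alpha_1$ is close to $\varphi$ and $\theta\circ\alpha_2$ is close to $\psi$, and the inequality follows.

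Like the original proof, this one uses the existence and uniqueness theorems of Robert \cite{R}, together with the known form of the Cuntz semigroup of $B$. These inputs are qualitative and give no numerical bound on $\du$. In \cite{J}, the bound is obtained by building an inductive limit model inside $B$, moving to a finite stage by semiprojectivity, putting both maps in diagonal form, and conjugating one to the other while respecting the boundary conditions. For dimension drop algebras this rests on the range theorem of \cite{JS} and on Masumoto's analysis \cite{M} of maps between blocks. For Razak blocks it also needs a separate count of multiplicities, Razak's uniqueness theorem \cite{Raz} and the generic construction of $\mathcal W$ in \cite{JV}. All of this is replaced here by the curve and the selection. The two kinds of block are treated together, and $T(B)$ is not required to be compact. No result of \cite{J} is used.

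The idea of solving a transport problem in the domain and converting the solution into a unitary by classification is due to \cite{JSV}, and is developed further in \cite{J} and \cite{JHW}. In that method the transport map depends on the trace, and several traces are accommodated by cutting the codomain with projections. Our endomorphisms do not depend on the trace, which is why no projections are needed. The view of a coupling as a pair of maps into one tracial algebra is familiar from Biane and Voiculescu \cite{BV}.

The article is arranged in three further sections. In \S\ref{sec:couplings}, we define the distances, prove the easy inequalities and construct $\alpha_1$ and $\alpha_2$. In \S\ref{sec:traces}, we translate Robert's theorems into statements about traces. Theorem~\ref{main} is proved in \S\ref{sec:conjugation}.

\section{The Wasserstein metric and couplings}\label{sec:couplings}

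By a \emph{trace} we mean a bounded positive tracial functional. We write $T(B)$ for the set of tracial states of $B$ and $\tilde B$ for its minimal unitization. A $^*$-homomorphism is \emph{nondegenerate} if it preserves approximate units, in which case it pulls tracial states back to tracial states. A $\cs$-algebra is \emph{pure} if its Cuntz semigroup is almost unperforated and almost divisible.

\subsection{Blocks and distances}

A \emph{block} is a subalgebra $A\subseteq C([0,1],M_N)$ that is either a prime dimension drop algebra
\[
Z_{p,q}=\{f\in C([0,1],M_p\otimes M_q) : f(0)\in M_p\otimes1,\ f(1)\in1\otimes M_q\},
\]
with $p$ and $q$ coprime, or a Razak block
\[
A_{n,k}=\{f\in C([0,1],M_{nk}) : f(0)=a^{\oplus n},\ f(1)=a^{\oplus(n-1)}\oplus0_k\text{ for some }a\in M_k\}.
\]
We use the following standard facts (see \cite{JS,Raz}). Blocks are one-dimensional NCCW complexes, have stable rank one, and satisfy
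\[
K_1(A)=0,\qquad K_0(Z_{p,q})=\zz[1],\qquad K_0(A_{n,k})=0.
\]
Every trace $\sigma$ on a block has the form
\[
\tr_\mu(f)=\int\tr f(t)\,d\mu(t)
\]
for a positive measure $\mu$ on $[0,1]$ of mass $\|\sigma\|$, where $\tr$ is the tracial state of $M_N$.

\begin{definition}\label{def:lip}
The \emph{Lipschitz family} of a block $A$ determined by a unitary $u\in C([0,1],M_N)$ is
\[
\cL=\{f\in A_{sa} : \|f\|\le1\text{ and }u^*fu\text{ is $1$-Lipschitz}\}.
\]
A \emph{$1$-Lipschitz system} is a sequence of blocks $A_i$ with Lipschitz families $\cL_i$, and injective connecting maps that send $\cL_i$ into $\cL_{i+1}$. We regard each $A_i$ as a subalgebra of the limit, which we equip with $\cL=\bigcup_i\cL_i$.
\end{definition}

In \cite[Definitions 4.3 and 4.6]{J}, $u(0)$ and $u(1)$ are also required to be permutation matrices, and the connecting maps to be diagonal. We need neither condition.

For an open set $U\subseteq\rr$, let $U_r$ be its open $r$-neighbourhood, and let $f_U\ge0$ be a continuous function that is nonzero exactly on $U$. For probability measures $\mu,\nu$ on $\rr$ and for $a,b\in B_{sa}$, set
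\begin{align*}
W_\infty(\mu,\nu)&=\inf\{r>0 : \mu(U)\le\nu(U_r),\ \nu(U)\le\mu(U_r)\text{ for all open }U\},\\
d_W(a,b)&=\inf\{r>0 : f_U(a)\precsim f_{U_r}(b),\ f_U(b)\precsim f_{U_r}(a)\text{ for all open }U\},
\end{align*}
where $\precsim$ is Cuntz subequivalence in $\tilde B$. Using Borel sets in the first formula gives the same number. We write $\mu_{\tau,a}$ for the spectral probability measure of $a$ with respect to a tracial state $\tau$, extended to $\tilde B$.

\begin{definition}\label{def:distances}
Let $(A,\cL)$ be a block or a limit as in Definition~\ref{def:lip}. For $\sigma_1,\sigma_2\in T(A)$, set $W_\infty(\sigma_1,\sigma_2)=\sup_{f\in\cL}W_\infty(\mu_{\sigma_1,f},\mu_{\sigma_2,f})$. For nondegenerate $^*$-homomorphisms $\varphi,\psi\colon A\to B$, set
\begin{align*}
W_\infty(\varphi,\psi)&=\sup_{\tau\in T(B)}W_\infty(\tau\circ\varphi,\tau\circ\psi),\\
d_W(\varphi,\psi)&=\sup_{f\in\cL}d_W(\varphi(f),\psi(f)),\\
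\du(\varphi,\psi)&=\sup_{F\subseteq\cL\text{ finite}}\ \inf_{v\in\mathcal U(\tilde B)}\ \max_{f\in F}\|v\varphi(f)v^*-\psi(f)\|.
\end{align*}
The first of these is understood to be $0$ if $T(B)$ is empty.
\end{definition}

The easy inequalities hold for every codomain. The estimate in the proof is the usual one for perturbations of spectral subspaces (compare \cite{DK}).

\begin{proposition}\label{prop:lower}
We have $W_\infty(\varphi,\psi)\le d_W(\varphi,\psi)\le\du(\varphi,\psi)$.
\end{proposition}

\begin{proof}
The dimension function $d_\tau(x)=\lim_j\tau(x^{1/j})$ respects $\precsim$ and takes the value $\mu_{\tau,a}(U)$ at $f_U(a)$. This gives the first inequality. Since $d_W$ is unitarily invariant, the second will follow if $\|a-b\|<r$ implies that $f_U(a)\precsim f_{U_r}(b)$. We may assume that $U$ is bounded.

Suppose first that $U=(c-s,c+s)$. Put $x=f_U(a)$ and
\[
y=\bigl((s+r)^2-(b-c)^2\bigr)_+,
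\]
which is a choice of $f_{U_r}(b)$. In a faithful representation, each vector $\zeta$ in the range of $x$ satisfies $\|(b-c)\zeta\|\le(s+\|a-b\|)\|\zeta\|$. Hence
\[
xyx\ge\bigl((s+r)^2-(s+\|a-b\|)^2\bigr)x^2,
\]
and so $x\precsim y$. In general, $U_r$ has finitely many components. They have the form $I_r$ for open intervals $I$ that together cover $U$. The elements $f_{I_r}(b)$ are mutually orthogonal, so we can add the comparisons $f_I(a)\precsim f_{I_r}(b)$.
\end{proof}

\subsection{Couplings along a curve}

The next proposition is the source of the sharp constant in Theorem~\ref{main}. Note that the endomorphisms are chosen before the traces.

\begin{proposition}\label{prop:curve}
Let $A$ be a block with Lipschitz family $\cL$, and let $r>0$. There are endomorphisms $\alpha_1,\alpha_2$ of $A$, unital if $A$ is, such that:
\begin{enumerate}[(i)]
\item $\|\alpha_1(f)-\alpha_2(f)\|\le r$ for every $f\in\cL$;
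\item if $\sigma_1,\sigma_2\in T(A)$ and $W_\infty(\sigma_1,\sigma_2)<r$, then there is $\sigma\in T(A)$ with $\sigma\circ\alpha_i=\sigma_i$ for $i=1,2$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $S=\{(s,t)\in[0,1]^2 : |s-t|\le r\}$. Peano's curve \cite{P} fills the square and runs from $(0,0)$ to $(1,1)$. Composing it with the nearest-point retraction onto the convex set $S$ gives a continuous surjection $\gamma=(\gamma_1,\gamma_2)\colon[0,1]\to S$ with $\gamma_i(0)=0$ and $\gamma_i(1)=1$. Let $u$ be the unitary that determines $\cL$, and define
\[
\alpha_i(f)=u\cdot\bigl((u^*fu)\circ\gamma_i\bigr)\cdot u^*.
\]
This function agrees with $f$ at $0$ and at $1$, so $\alpha_i$ is an endomorphism of $A$. Statement (i) holds because $|\gamma_1-\gamma_2|\le r$.

For (ii), write $\sigma_i=\tr_{\mu_i}$ with $\mu_i$ a probability measure. We compare $\mu_1$ and $\mu_2$ using a test element, as in \cite[Remark 4.4]{J}. Let $P=1_N$ if $A=Z_{p,q}$, and $P=\diag(0_{(n-1)k},1_k)$ if $A=A_{n,k}$. The function
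\[
g(t)=1_N-t\,u(t)u(1)^*Pu(1)u(t)^*
\]
belongs to $\cL$, and
\[
\mu_{\sigma_i,g}\bigl((1-t,\infty)\bigr)=1-\tr(P)+\tr(P)\,\mu_i([0,t))\qquad(t>0).
\]
As $W_\infty(\sigma_1,\sigma_2)<r$, it follows that
\begin{equation}\label{eqn:cdf}
\mu_1([0,t))\le\mu_2([0,t+r)),\qquad\mu_2([0,t))\le\mu_1([0,t+r))\qquad(t>0).
\end{equation}

Now take the classical monotone coupling (see \cite[Chapter 1]{V}), given by $X_i(s)=\inf\{t\ge0 : \mu_i([0,t])>s\}$ for $s\in[0,1)$. We have $X_i(s)<t$ if and only if $s<\mu_i([0,t))$. Thus $X_i$ pushes Lebesgue measure forward to $\mu_i$, and (\ref{eqn:cdf}) gives $|X_1-X_2|\le r$. The section $z\mapsto\min\gamma^{-1}(z)$ of $\gamma$ is lower semicontinuous on $S$, hence Borel. Let $\mu$ be the image of Lebesgue measure under
\[
s\mapsto\min\gamma^{-1}\bigl(X_1(s),X_2(s)\bigr).
\]
Then $(\gamma_i)_*\mu=\mu_i$, so $\sigma=\tr_\mu$ satisfies $\sigma\circ\alpha_i=\sigma_i$. It is a state because $1=\|\sigma_1\|\le\|\sigma\|\le1$.
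\end{proof}

\section{Classification by traces}\label{sec:traces}

This section puts Robert's theorems in tracial form. Translations of this kind are well known (compare \cite[\S6]{R} and \cite{EGLN}), and we give the details only to have exactly the hypotheses we need.

Throughout the section, $A$ is a block and $B$ is infinite dimensional, algebraically simple, separable, exact, pure and of stable rank one. In the \emph{unital case} $A=Z_{p,q}$, we assume that $B$ and all $^*$-homomorphisms $A\to B$ are unital. Fix $b_0\in B_+$ of norm one, with $b_0=1$ in the unital case, and set
\[
K=\{\tau : \tau\text{ is a trace on $B$ and }\tau(b_0)=1\}.
\]
Since $B$ is exact and equal to its Pedersen ideal, its densely finite lower semicontinuous $2$-quasitraces are bounded traces. By stable finiteness there are nonzero ones. The set $K$ is a base for their cone and is a $w^*$-compact Choquet simplex \cite[Proposition 3.4]{TT}. Every $\tau\in K$ is faithful. The function $\tau\mapsto\|\tau\|$ on $K$ is affine, lower semicontinuous, at least $1$, and bounded by the uniform boundedness principle.

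\subsection{The augmented Cuntz semigroup}

We recall the invariant of \cite[\S3.1]{R}. Let $C$ have stable rank one, let $C^\dagger$ be its forced unitization, and let $\pi\colon C^\dagger\to\cc$ be the quotient map. The ordered monoid $\cus(C)$ consists of the formal differences of Cuntz classes
\[
x=[a]-l[1],\qquad a\in(C^\dagger\otimes\mathcal K)_+,\quad\rank\pi(a)=l<\infty.
\]
Increasing sequences in $\cus(C)$ have suprema. One writes $x'\ll x$ if every increasing sequence whose supremum dominates $x$ eventually dominates $x'$, and calls $x$ \emph{compact} if $x\ll x$. Differences of classes of projections are compact. As $\eps\downarrow0$, the elements $[(a-\eps)_+]-l[1]$ are $\ll$-increasing with supremum $x$, and each $(a-\eps)_+$ is Cuntz equivalent to a finite matrix over $C^\dagger$. A \emph{morphism} is an additive map that preserves $0$, $\le$, $\ll$ and suprema of increasing sequences. Each $^*$-homomorphism $\chi$ induces a morphism $\chi_*$.

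The \emph{rank} of $x$ at a trace $\sigma$ on $C$ is $\hat x(\sigma)=d_{\sigma'}(a)-l\sigma'(1)$, where $\sigma'$ is any trace on $C^\dagger$ that extends $\sigma$. The choice does not matter, because two extensions differ by a multiple of $\pi$. In particular, $\widehat{\chi_*x}(\tau)=\hat x(\tau\circ\chi)$. The rank is affine in $\sigma$. As a function of $x$, it preserves sums, order and suprema of increasing sequences.

We use the following three results, in which $s_A$ and $s_B$ denote strictly positive elements.

\begin{enumerate}[(R1)]
\item \cite[Theorem 1.0.1]{R} Every morphism $\Lambda\colon\cus(A)\to\cus(B)$ with $\Lambda[s_A]\le[s_B]$ is induced by a $^*$-homomorphism $A\to B$.
\item \cite[Theorem 3.3.1]{R} For every finite $F\subseteq A$ and $\eps>0$, there is a finite $H\subseteq\cus(A)$ with the following property. If $\varphi,\chi\colon A\to B$ satisfy $\varphi_*x'\le\chi_*x$ and $\chi_*x'\le\varphi_*x$ whenever $x',x\in H$ and $x'\ll x$, then there is $v\in\mathcal U(\tilde B)$ with $\|v\varphi(f)v^*-\chi(f)\|<\eps$ for all $f\in F$.
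\item \cite[Theorem 6.11]{RS} The monoid $\cus(B)$ is the disjoint union of $K_0(B)$ and the noncompact elements, and $y\mapsto\hat y|_K$ is a bijection from the latter onto the lower semicontinuous affine functions $K\to(-\infty,\infty]$. A sum with a noncompact summand is noncompact. We have $y\le z$ if $\hat y<\hat z$ everywhere on $K$, and also if $y$ is noncompact and $\hat y\le\hat z$ on $K$.
\end{enumerate}

For $x=[a]-l[1]\in\cus(A)$, the rank is given by $\hat x(\tr_\mu)=\int\rho_x\,d\mu$, where
\[
\rho_x(t)=\tfrac1N\rank a(t)-l
\]
is lower semicontinuous with values in $\frac1N\zz\cup\{\infty\}$. Call $x$ \emph{flat} if $\rho_x$ is finite and continuous, that is, a finite constant. By semicontinuity, $x+y$ is flat if and only if both $x$ and $y$ are.

\begin{proposition}\label{prop:ranks}
Let $x\in\cus(A)$.
\begin{enumerate}[(i)]
\item If $x$ is flat, then $x\in\zz[1_A]$ in the unital case and $x=0$ otherwise. In particular, $x$ is compact.
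\item If $x$ is not flat and $x'\ll x$, then there are $f\in A_{sa}$ and a nonzero $e\in A_+$ such that, for every trace $\sigma$ on $A$,
\[
\widehat{x'}(\sigma)\le\sigma(f)\le\sigma(f+e)\le\hat x(\sigma).
\]
\end{enumerate}
\end{proposition}

\begin{proof}
(i) If $a(t)$ has constant finite rank, then its nonzero eigenvalues are bounded away from $0$, uniformly in $t$. As $\pi(a)$ also has finite rank, $a$ is Cuntz equivalent to a projection. So $x$ comes from $K_0(A)$.

(ii) Choose a finite positive matrix $a$ over $A^\dagger$, with $l=\rank\pi(a)$, and an $\eps>0$ smaller than the nonzero eigenvalues of $\pi(a)$, such that
\[
x'\le[(a-\eps)_+]-l[1]\le[a]-l[1]\le x.
\]
Let $c=\min(a/\eps,1)$. Then $\pi(c)$ is a projection of rank $l$, so $f=\sum_jc_{jj}-l1$ lies in $A_{sa}$. The unnormalized trace of $c(t)$ is between the ranks of $(a(t)-\eps)_+$ and $a(t)$, so $\rho_{x'}\le\tr f\le\rho_x$ on $[0,1]$. Since $x$ is not flat, the lower semicontinuous function $\rho_x-\tr f$ is not identically zero. It therefore dominates a nonzero scalar function $e\in C_0(0,1)_+\subseteq A$.
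\end{proof}

\subsection{Existence and uniqueness}

\begin{proposition}\label{prop:exist}
Let $\lambda$ be a $w^*$-continuous affine map from $K$ to the faithful traces on $A$. Suppose that $\|\lambda(\tau)\|\le\|\tau\|$ for all $\tau\in K$, with equality in the unital case. Then there is a $^*$-homomorphism $\theta\colon A\to B$ with $\tau\circ\theta=\lambda(\tau)$ for all $\tau\in K$.
\end{proposition}

\begin{proof}
Define $\Lambda$ on flat elements by $\Lambda0=0$ and, in the unital case, $\Lambda(j[1_A])=j[1_B]$. If $x$ is not flat, then the affine function $\tau\mapsto\hat x(\lambda(\tau))$ is a supremum of continuous functions, by Proposition~\ref{prop:ranks}(ii). Let $\Lambda x$ be the noncompact element with this rank. In both cases $\widehat{\Lambda x}=\hat x\circ\lambda$ on $K$, and $\Lambda$ is additive by (R3).

Suppose that $x'\ll x$ and $x$ is not flat. Proposition~\ref{prop:ranks}(ii) and faithfulness give a continuous function $h(\tau)=\lambda(\tau)(f)$ with $\widehat{\Lambda x'}\le h<\widehat{\Lambda x}$. If $(z_j)$ is increasing and $\Lambda x\le\sup z_j$, then the open sets $\{\hat z_j>h\}$ increase and cover $K$. One of them is all of $K$, and then $\Lambda x'\le z_j$ by (R3). Thus $\Lambda x'\ll\Lambda x$.

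Next, suppose that $x'\le x$. The inequality $\Lambda x'\le\Lambda x$ follows from (R3) if $x'$ is not flat, from the previous paragraph if only $x'$ is flat, and from the definition if both are flat. As $\Lambda$ sends flat elements to compact ones, it now preserves $\ll$ in all cases.

Let $(x_j)$ increase to $x$. If $x$ is flat, the sequence is eventually constant. Otherwise, $\Lambda x$ is noncompact, dominates $\sup\Lambda x_j$ and has the same rank, so the two are equal by (R3). Hence $\Lambda$ is a morphism.

In the unital case, $\Lambda[1_A]=[1_B]$. For a Razak block, $\Lambda[s_A]$ is noncompact and has rank $\|\lambda(\tau)\|\le\|\tau\|=d_\tau(s_B)$, so $\Lambda[s_A]\le[s_B]$. By (R1), $\Lambda=\theta_*$ for some $\theta$. The traces $\tau\circ\theta$ and $\lambda(\tau)$ have the same dimension function, so they are equal, by the formula $\sigma(f)=\int_0^\infty d_\sigma((f-s)_+)\,ds$ for $f\ge0$. In the unital case this gives $\tau(1-\theta(1))=0$, so $\theta$ is indeed unital.
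\end{proof}

\begin{proposition}\label{prop:unique}
Let $\varphi\colon A\to B$ be a $^*$-monomorphism, let $F\subseteq A$ be finite and let $\eps>0$. There are a finite $G\subseteq A_{sa}$ and $\delta>0$ with the following property. If $\chi\colon A\to B$ is a $^*$-homomorphism and
\[
|\tau(\chi(g))-\tau(\varphi(g))|<\delta\qquad(g\in G,\ \tau\in K),
\]
then there is $v\in\mathcal U(\tilde B)$ with $\|v\varphi(f)v^*-\chi(f)\|<\eps$ for all $f\in F$.
\end{proposition}

\begin{proof}
We check the finitely many pairs $x'\ll x$ supplied by (R2). If $x$ is flat, then $\varphi_*x=\chi_*x$ by Proposition~\ref{prop:ranks}(i), and both comparisons hold. Otherwise, take $f$ and $e$ from Proposition~\ref{prop:ranks}(ii), put $f$ and $f+e$ in $G$, and require that $\delta\le\min_{\tau\in K}\tau(\varphi(e))$. This minimum is positive because $\varphi(e)\ne0$. For every $\tau\in K$,
\begin{gather*}
\widehat{\chi_*x'}(\tau)\le\tau(\chi(f))<\tau(\varphi(f+e))\le\widehat{\varphi_*x}(\tau),\\
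\widehat{\varphi_*x'}(\tau)\le\tau(\varphi(f))<\tau(\chi(f+e))\le\widehat{\chi_*x}(\tau).
\end{gather*}
The two comparisons follow from (R3).
\end{proof}

\section{Optimal conjugation by selection}\label{sec:conjugation}

We recall Lazar's selection theorem \cite[Theorem 3.1]{L}. Let $\Psi$ assign a nonempty closed subset of a Fr\'echet space to each point of a compact Choquet simplex. Suppose that the graph of $\Psi$ is convex, and that $\Psi$ is lower semicontinuous, meaning that $\{\tau : \Psi(\tau)\cap O\ne\emptyset\}$ is open for every open set $O$. Then there is a continuous affine map $\lambda$ with $\lambda(\tau)\in\Psi(\tau)$ for every $\tau$.

\begin{proof}[Proof of Theorem~\ref{main}]
By Proposition~\ref{prop:lower}, it remains to show that $\du(\varphi,\psi)\le W_\infty(\varphi,\psi)$. Every finite subset of $\cL$ lies in some $\cL_i$. The restrictions of $\varphi$ and $\psi$ to $A_i$ are injective and nondegenerate, and restriction does not increase $W_\infty$. We may therefore assume that $A$ is a block. If $A$ is unital, then so are $B$, $\varphi$ and $\psi$, by nondegeneracy.

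Suppose first that $B$ is pure and of stable rank one, and let $K$ be as in \S\ref{sec:traces}. Write $\varphi_1=\varphi$ and $\varphi_2=\psi$. Fix $r>W_\infty(\varphi,\psi)$, a finite set $F\subseteq\cL$ and $\eps>0$. Take $\alpha_1,\alpha_2$ from Proposition~\ref{prop:curve}, and take $G$ and $\delta$ that satisfy Proposition~\ref{prop:unique} for both $\varphi_1$ and $\varphi_2$.

\underline{Step 1}: selection. Let $Q$ be $T(A)$ in the unital case, and otherwise the set of traces on $A$ of norm at most $\sup_{\tau\in K}\|\tau\|$. This set is convex and $w^*$-compact. Evaluation at a dense sequence in $A_{sa}$ identifies it with a compact convex subset of the Fr\'echet space $\rr^{\mathbb N}$. For $\tau\in K$, let $\Phi(\tau)$ consist of those $\sigma\in Q$ that satisfy
\[
|\sigma(\alpha_i(g))-\tau(\varphi_i(g))|<\delta/2\qquad(g\in G,\ i=1,2)
\]
and, if $A$ is a Razak block, also $\|\sigma\|<\|\tau\|$.

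Each $\Phi(\tau)$ is nonempty. Indeed, Proposition~\ref{prop:curve}(ii), applied to the tracial states $\tau\circ\varphi_i/\|\tau\|$, gives a trace $\sigma$ of norm $\|\tau\|$ with $\sigma\circ\alpha_i=\tau\circ\varphi_i$. In the unital case $\sigma\in\Phi(\tau)$. For a Razak block, $c\sigma\in\Phi(\tau)$ when $c<1$ is close to $1$.

The graph of $\Phi$ is convex, because the norm is affine on positive functionals. For fixed $\sigma$, the set $\{\tau : \sigma\in\Phi(\tau)\}$ is open, because $\tau\mapsto\|\tau\|$ is lower semicontinuous. It follows that $\tau\mapsto\overline{\Phi(\tau)}$ has convex graph and is lower semicontinuous. By Lazar's theorem, it has a continuous affine selection $\lambda_0$.

\underline{Step 2}: conjugation. Let $\sigma_0$ be the faithful tracial state on $A$ given by Lebesgue measure, and put $\lambda=(1-\eta)\lambda_0+\eta\sigma_0$ with $0<\eta<1$. Each $\lambda(\tau)$ is faithful. Since $\|\lambda_0(\tau)\|\le\|\tau\|$ and $1\le\|\tau\|$, we have $\|\lambda(\tau)\|\le\|\tau\|$, with equality in the unital case. As $Q$ is bounded, we can take $\eta$ so small that
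\[
|\lambda(\tau)(\alpha_i(g))-\tau(\varphi_i(g))|<\delta\qquad(g\in G,\ \tau\in K,\ i=1,2).
\]
Proposition~\ref{prop:exist} gives $\theta\colon A\to B$ with $\tau\circ\theta=\lambda(\tau)$ for all $\tau\in K$. Proposition~\ref{prop:unique}, applied to $\theta\circ\alpha_i$, then gives $v_i\in\mathcal U(\tilde B)$ with
\[
\|v_i\varphi_i(f)v_i^*-\theta(\alpha_i(f))\|<\eps\qquad(f\in F,\ i=1,2).
\]
For $v=v_2^*v_1$ and $f\in F$, we conclude that
\[
\|v\varphi(f)v^*-\psi(f)\|<\|\alpha_1(f)-\alpha_2(f)\|+2\eps\le r+2\eps.
\]
This proves the theorem when $B$ is pure and of stable rank one.

Finally, let $B$ be $\js$-stable. Then $B$ is pure (\cite{Ro}; see also \cite[\S3]{W}), and it either has stable rank one or is purely infinite \cite{Ro,FLL}. Only the second case is left. Here $T(B)$ is empty, and the assertion $\du(\varphi,\psi)=0$ is an instance of Kirchberg--Phillips uniqueness. By \cite[Theorem B and Corollary 9.8]{G}, two embeddings of a separable nuclear $\cs$-algebra into a separable, simple, purely infinite one are approximately unitarily equivalent if they have the same $KK$-class, provided that both are unital or the codomain is stable. Our maps have the same $KK$-class by the UCT, since $K_*(A)$ is $(\zz[1],0)$ or $(0,0)$. If $A=Z_{p,q}$, they are unital. If $A$ is a Razak block, then $B$ contains a nonunital algebra nondegenerately, so $B$ is nonunital, and hence stable by Zhang's dichotomy \cite{Z}.
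\end{proof}

\begin{remark}
\begin{enumerate}[(i)]
\item The hypothesis $r>W_\infty(\varphi,\psi)$ enters only through (\ref{eqn:cdf}), which is trivial for $t>1$. The upper bound for $\du$ thus uses just one positive element $g$ of each block, and only the sets $U=(s,\infty)$ with $s\ge0$. In particular, Theorem~\ref{main} is unchanged if $d_W$ is defined using only open sets contained in $[0,\infty)$, as in \cite{J}.
\item Since $Z_{1,1}=C([0,1])$, the proof also covers unital embeddings of $C([0,1])$, which is the setting of \cite{JST}.
\end{enumerate}
\end{remark}

\end{document}
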